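\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\CPinf}{\mathbb{CP}^\infty}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\hcoker}{/\!\!/}
\newcommand{\lra}{\longrightarrow}

\title{The Morita--Randal-Williams relation by excision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Morita--Randal-Williams relation for surface bundles, integrally
and with its original constant, from excision, the K\"unneth formula and the
pigeonhole principle.
\end{abstract}
\maketitle

\section{Introduction}

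Let $\Sigma_g$ be the closed oriented surface of genus $g$, put $\chi=2-2g$, and
let $\pi\colon E\to B$ be an oriented $\Sigma_g$-bundle. All cohomology has
integer coefficients. Write $e\in H^2(E)$ for the Euler class of the tangent
bundle along the fibres, and $\pi_!\colon H^k(E)\to H^{k-2}(B)$ for fibre
integration. A class $c\in H^2(E)$ has \emph{degree} $d$ if it evaluates to $d$
on every fibre; for instance, $e$ has degree $\chi$. Such a class determines
generalised Mumford--Morita--Miller classes
\[
\kappa_{i,j}:=\pi_!(e^{i+1}c^j)\in H^{2i+2j}(B),\qquad \kappa_i:=\kappa_{i,0}.
\]
The universal example of a surface bundle with a class of degree $d$ lies over
the Borel construction
\[
\mathcal{S}_g(\CPinf)_d:=\map^d(\Sigma_g,\CPinf)\hcoker\Diff^+(\Sigma_g)
\]
on the space of maps of degree $d$, with $c$ given by evaluation. The purpose of
this note is to give a short and elementary proof of the following theorem of
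Randal-Williams \cite{RW}, which extends results of Morita
\cite{MoritaI,MoritaII}.

\begin{MainThm}\label{thm:Main}
Let
\[
\Omega:=-\frac{1}{\gcd(\chi,d)^2}
\left(\chi^2\kappa_{-1,2}-2d\chi\kappa_{0,1}+d^2\kappa_1\right)
\in H^2(\mathcal{S}_g(\CPinf)_d;\bZ).
\]
Then
\[
\frac{(2g+2)!}{2^{g+1}(g+1)!}\cdot\Omega^{g+1}=0
\in H^{2g+2}(\mathcal{S}_g(\CPinf)_d;\bZ).
\]
\end{MainThm}

In \cite{RW} this is applied to linear combinations of the sections of the
universal surface with marked points, and the result is integrated to give
relations among the $\kappa_i$ on the moduli space of curves.

\begin{rem}\label{rem:Convention}
The division by $\gcd(\chi,d)^2$ is performed on the three integer coefficients.
For $d=0$ the formula reads $\Omega=-\kappa_{-1,2}$, and we take this as the
definition in the exceptional case $\chi=d=0$. The proof covers all $g\geq0$ and
all $d$.
\end{rem}

\subsection{Relation to the work of Morita and Randal-Williams}
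The proof in \cite{RW} rests on two earlier theorems. The first is Morita's
\cite[\S3]{MoritaI}, which provides a degree two class on the extended mapping
class group whose $(g+1)$-st power is killed by the constant above. The second
is the calculation of $H^2(\mathcal{S}_g(\CPinf)_0)$ by Ebert and
Randal-Williams \cite{ERW}, which serves to identify the pullback of Morita's
class with $-\kappa_{-1,2}$. We use neither, and mapping class groups and
Jacobians do not appear. From \cite{RW} we keep only the substitution which
reduces degree $d$ to degree zero, and we repeat it at the end of
\S\ref{sec:Proof}.

\subsection{Polarising the relation}
A \emph{matching} of a finite set is a partition of it into pairs. The constant
in Theorem \ref{thm:Main} equals $1\cdot3\cdots(2g+1)$, the number of matchings
of $\{1,\dots,2g+2\}$. This suggests replacing $c$ by $2g+2$ different classes
of degree zero, and proving the identity
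\[
\sum_{\text{matchings }M}\ \prod_{\{i,j\}\in M}\pi_!(c_ic_j)=0,
\]
in which no constant occurs. The advantage is that each $c_i$ can be trivialised
over its own open subset of the base. We may assume that the base has dimension
$2g+2$, and it is then covered by $2g+3$ open sets with contractible components.
The classes use up all but one of these. By excision it suffices to compute over
the remaining one, where the bundle is a product and the terms cancel in pairs.

The ingredients are classical. The cover and the use of relative cup products
come from the standard bounds for Lusternik--Schnirelmann category by dimension
and by cup-length. The cancellation is the vanishing of the Pfaffian of $2g+2$
vectors in a symplectic space of dimension $2g$ \cite[Chapter VI]{Weyl}, which
Morita has used to produce tautological relations \cite{MoritaGen}. We claim no
originality for summing over matchings: the contribution of this note is the
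reduction to a product bundle.

\begin{example}
The constant in Theorem \ref{thm:Main} cannot be omitted. If $p=2g+1$ is prime,
let $\bZ/p$ act on the genus $g$ curve $y^2=x^p+1$ by rotating $x$. The fixed
points $(0,\pm1)$ give two disjoint sections of the associated bundle over
$B\bZ/p$, whose normal Euler classes are the same generator $t$ of
$H^2(B\bZ/p)$. If $c$ is the difference of their Thom classes then
$\pi_!(c^2)=2t$, every positive power of which has order $p$. In particular the
constant $3$ is optimal for $g=1$. (Cyclic actions are also used in
\cite[Theorem 8.1]{RWMU}, to show that the analogue of Morita's theorem fails in
complex cobordism.)
\end{example}

\subsection{Relation to the work of Grigoriev}
The closest earlier argument that we know is due to Grigoriev
\cite[Theorem 2.7 and \S\S3--4]{Grigoriev}, and applies also to highly connected
fibres of higher dimension. He uses the product in the Serre spectral sequence
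to factor $\pi_!(c^2)$ through classes of odd degree with twisted coefficients,
and then shows that high powers of such classes are torsion. This gives the
constant $(2g+1)!$, which is $2^g g!$ times that of Theorem \ref{thm:Main}.
Randal-Williams \cite[Theorem 2.8]{RWPhenomena} later proved a rational version
for more general fibres, using Schur functors of parametrised spectra.

The underlying reason for the relation is the same there as here: $H^1(\Sigma_g)$
has rank $2g$, and odd classes anticommute. Our classes $x_{i,r}$ below are local
counterparts of Grigoriev's twisted classes. Excision removes the monodromy, so
that we can choose a basis of $H^1(\Sigma_g)$ and work with ordinary cup
products. No spectral sequence or local coefficient system is needed, and
Morita's constant comes out directly.

\section{Proof of Theorem \ref{thm:Main}}\label{sec:Proof}

For an open set $A\subset B$ put $E_A:=\pi^{-1}(A)$. We use fibre integration in
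its relative form
\[
\pi_!\colon H^k(E,E_A)\lra H^{k-2}(B,A).
\]
All we need is that it is natural in the pair $(B,A)$, and that for the product
bundle it is given by
$\pi_!(x\times a)=\langle a,[\Sigma_g]\rangle\,x$.\footnote{The relative form
follows formally from the absolute one. Let $D$ be the double mapping cylinder
of $B\leftarrow A\to B$, and pull $E$ back along the fold map $D\to B$. The fold
map retracts $D$ onto the first copy of $B$, so $H^*(B,A)\cong H^*(D,B)$ is the
kernel of restriction to that copy, and likewise for total spaces. As $\pi_!$
commutes with restriction it maps one kernel to the other, and both properties
are inherited.} Recall also that for open sets $A,A'\subset X$ there is a cup
product $H^*(X,A)\otimes H^*(X,A')\to H^*(X,A\cup A')$, which is natural,
associative and graded-commutative.

We begin with classes of degree zero.

\begin{prop}\label{prop:Matchings}
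Let $\pi\colon E\to B$ be an oriented $\Sigma_g$-bundle, let $n=2g+2$, and let
$c_1,\dots,c_n\in H^2(E)$ have degree zero. Then
\[
W:=\sum_{M}\prod_{\{i,j\}\in M}\pi_!(c_ic_j)=0\in H^n(B;\bZ),
\]
where $M$ runs over the matchings of $\{1,\dots,n\}$.
\end{prop}

\begin{proof}
Every space receives a map from a simplicial complex which induces an
isomorphism on cohomology \cite[2C.5, 4.13, 4.21]{Hatcher}, and restriction to
the $n$-skeleton is injective on $H^n$. By naturality we may therefore assume
that $B$ is a simplicial complex of dimension at most $n$.

\smallskip
\emph{Excision.} For $0\leq i\leq n$, let $U_i$ be the union of the open stars,
in the barycentric subdivision, of the barycentres of the $i$-simplices of $B$.
These $n+1$ open sets cover $B$. The stars making up a given $U_i$ are
contractible, and are disjoint because no two of their centres span an edge.
Hence $E_{U_i}\cong U_i\times\Sigma_g$ as oriented bundles, and every class of
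degree zero vanishes on $E_{U_i}$.

For $1\leq i\leq n$ we can thus lift $c_i$ to a class
$\tilde c_i\in H^2(E,E_{U_i})$, and then
$\pi_!(\tilde c_i\tilde c_j)\in H^2(B,U_i\cup U_j)$. Put
$V:=U_1\cup\dots\cup U_n$. Every matching involves every index, so we obtain a
class
\[
\widetilde W:=\sum_M\prod_{\{i,j\}\in M}\pi_!(\tilde c_i\tilde c_j)\in H^n(B,V),
\]
whose image in $H^n(B)$ is $W$. Since $B=U_0\cup V$, the restriction
\[
H^n(B,V)\lra H^n(U_0,U_0\cap V)
\]
is an isomorphism by excision. So it is enough to show that $\widetilde W$
vanishes over $U_0$.

\smallskip
\emph{The K\"unneth formula.} Choose a basis $a_1,\dots,a_{2g}$ of
$H^1(\Sigma_g)$, and let $\mu\in H^2(\Sigma_g)$ be the orientation class. As
$H^*(\Sigma_g)$ is free of finite rank, on $E_{U_0}\cong U_0\times\Sigma_g$ we
can write
\[
\tilde c_i=y_i\times1+\sum_{r=1}^{2g}x_{i,r}\times a_r+z_i\times\mu,
\]
with $y_i,x_{i,r},z_i\in H^*(U_0,U_0\cap U_i)$ in cohomological degrees $2$, $1$
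and $0$ respectively. The class $z_i$ is a locally constant function on $U_0$.
Restricting to a fibre shows that its value is the degree of $c_i$, so $z_i=0$.
The terms of $\tilde c_i\tilde c_j$ which involve $y_i$ or $y_j$ then integrate
to zero, and over $U_0$ we are left with
\begin{equation}\label{eq:Pairing}
\pi_!(\tilde c_i\tilde c_j)=\sum_{r,s}\omega_{r,s}\,x_{i,r}\,x_{j,s},
\qquad \omega_{r,s}:=-\langle a_ra_s,[\Sigma_g]\rangle.
\end{equation}
The integer matrix $\omega$ is skew-symmetric and the $x_{i,r}$ anticommute, so
each summand is unchanged when $(i,r)$ and $(j,s)$ are exchanged. Substituting
\eqref{eq:Pairing} and multiplying out gives
\[
\widetilde W\vert_{U_0}=\sum_f\ \sum_M\prod_{\{i,j\}\in M}
\omega_{f(i),f(j)}\,x_{i,f(i)}\,x_{j,f(j)},
\]
where $f$ runs over all functions $\{1,\dots,n\}\to\{1,\dots,2g\}$.

\smallskip
\emph{The pigeonhole principle.} We show that the inner sum vanishes for each
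$f$. Abbreviate $x_{i,f(i)}$ to $x_i$. As $n>2g$, we can fix $p\neq q$ with
$f(p)=f(q)=:r$. A matching which contains $\{p,q\}$ contributes zero, because
$\omega_{r,r}=0$. Any other matching contains two distinct pairs $\{p,k\}$ and
$\{q,l\}$, and replacing these by $\{q,k\}$ and $\{p,l\}$ defines an involution
without fixed points on the set of such matchings. The contributions of a
matching and of its partner have all their other factors in common, so their sum
is a multiple of
\[
\omega_{r,f(k)}\,\omega_{r,f(l)}\,(x_px_kx_qx_l+x_qx_kx_px_l).
\]
This is zero, since the two monomials are products of degree one classes which
differ by a transposition. Hence $\widetilde W=0$, and so $W=0$.
\end{proof}

If all the $c_i$ are equal to one class $c'$ of degree zero, then every matching
contributes the same term to $W$, and the proposition becomes
\begin{equation}\label{eq:DegreeZero}
\frac{(2g+2)!}{2^{g+1}(g+1)!}\cdot\pi_!\big((c')^2\big)^{g+1}=0.
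\end{equation}
For the universal bundle and $c'=c$, this is Theorem \ref{thm:Main} with $d=0$.

For $d\neq0$, put $h:=\gcd(\chi,d)$ and, following \cite{RW}, consider the
integral class
\[
c':=\frac{\chi}{h}\,c-\frac{d}{h}\,e
\]
on the universal bundle over $\mathcal{S}_g(\CPinf)_d$. Its degree is
$(\chi d-d\chi)/h=0$, and
\[
\pi_!\big((c')^2\big)
=\frac{\chi^2}{h^2}\,\kappa_{-1,2}-\frac{2d\chi}{h^2}\,\kappa_{0,1}
+\frac{d^2}{h^2}\,\kappa_1=-\Omega.
\]
Theorem \ref{thm:Main} is therefore \eqref{eq:DegreeZero} for this class. \qed

\end{document}
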